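\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The weak KAM theorem on the hull]{The discrete weak KAM theorem on the hull of a quasi-periodic substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37J51; Secondary: 35B27, 52C23, 82D25}
\keywords{discrete weak KAM solution, corrector, Frenkel-Kontorova model, quasicrystal, irrationality exponent, mode locking}

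\begin{abstract}
A Frenkel-Kontorova chain on a periodic substrate has a periodic weak KAM solution. On quasicrystals, only sublinear solutions were known. We obtain bounded solutions that are continuous functions on the hull of the substrate, for all non-degenerate twist interactions and at any coupling strength. This holds on every Sturmian quasicrystal. It holds on a substitutive quasicrystal if and only if all patterns have bounded discrepancy. It also holds in two-frequency media whose frequency ratio has irrationality exponent less than $3$, and the threshold $3$ is sharp even for a sum of two cosines. Finally, on any minimal uniquely ergodic substrate, non-uniqueness of the sublinear solution and mode locking occur only at resonant rotation numbers.
\end{abstract}

\maketitle

\section{Introduction}

A chain of atoms on a one-dimensional substrate is described by a sequence of positions $(x_n)$ and by the energy $E(x_n,x_{n+1})$ of each pair of neighbors. The basic example is the Frenkel-Kontorova model
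\begin{equation}\label{FK}
E(x,y)=\tfrac12(y-x-\lambda)^2+V(x).
\end{equation}
The lowest energy per atom is the \emph{ground action}
\[
\bar E:=\lim_{n\to\infty}\ \inf_{x_0,\dots,x_n}\ \frac1n\sum_{k=0}^{n-1}E(x_k,x_{k+1}),
\]
and a \emph{weak KAM solution} is a continuous function $u:\R\to\R$ such that
\begin{equation}\label{wkam}
\forall\,y\in\R,\qquad u(y)+\bar E=\min_{x\in\R}\{u(x)+E(x,y)\}.
\end{equation}
A configuration is \emph{calibrated} by $u$ if $x_{n-1}$ realizes this minimum for $y=x_n$, for every $n$. Such configurations are ground states of the chain.

When $V$ is periodic, the weak KAM theorem provides a periodic solution \cite{CG,Fa,Za}. In other words, \eqref{wkam} is solved on the circle, which is the space of positions relative to the substrate. For an aperiodic substrate this space is the \emph{hull}: a torus if $V$ is a quasi-periodic function, a space of tilings if $V$ comes from a quasicrystal. The subject of this article is whether \eqref{wkam} can be solved on the hull.

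Two obstructions are known. The first appears in the examples without correctors of Lions and Souganidis \cite{LS}; see also \cite{DS}. It concerns atoms that prefer to stay at rest, and is ruled out by the \emph{non-degeneracy} condition $\bar E<\inf_xE(x,x)$. The second comes from small divisors, since \eqref{wkam} contains the linear cohomological equation as a special case. For autonomous Hamilton-Jacobi equations on the line, conservation of energy reduces the non-degenerate problem to that linear equation; see for instance \cite{HTZ}. A chain has no conserved energy, and its dynamics may be chaotic.

On quasicrystals, Gambaudo, Guiraud and Petite \cite{GGP} obtained minimizing configurations of every rotation number. Garibaldi, Petite and Thieullen \cite{GPT17} constructed calibrated configurations and raised the question of the existence of a continuous subsolution on the hull. In \cite{GPT24}, which is our starting point, they proved that non-degenerate twist interactions on linearly repetitive quasicrystals have \emph{sublinear} solutions, $u(x)=o(|x|)$, and classified all solutions up to bounded functions. Their results do not decide whether a bounded solution exists, even on the Fibonacci quasicrystal. For quasi-periodic potentials, equilibria have been constructed by KAM methods \cite{SL} and near the anti-integrable limit; see \cite{AnSu} for a recent account. Both methods are perturbative.

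Our results may be summarized as follows.

\begin{theorem}\label{summary}
Every non-degenerate weakly twist interaction has a weak KAM solution which is a continuous function on the hull, in each of the following cases:
\begin{itemize}
\item the interaction is $C^2$ and quasi-periodic with frequencies $(1,\alpha)$, and the irrationality exponent of $\alpha$ is less than $3$;
\item it is pattern equivariant on a Sturmian quasicrystal;
\item it is pattern equivariant on a substitutive quasicrystal all of whose patterns have bounded discrepancy.
\end{itemize}
The exponent $3$ cannot be increased, even for \eqref{FK} with $V$ a sum of two cosines. The discrepancy condition is necessary.
\end{theorem}

The first case covers almost every $\alpha$ and every algebraic irrational. No condition is placed on the size of the potential or on the rotation number of the chain. The persistence of the threshold $3$ in the analytic category is a nonlinear effect: with analytic data, the linear cohomological equation is solvable for every finite exponent.

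The main difficulty is that a solution at a given point may depend on very distant parts of the substrate, with no rate of decay. We deal with this by replacing $\bar E$ with a variable level $c$, which acts as a chemical potential. If a small change of $c$ changes the number of atoms that a minimizer places in an interval, then little information crosses that interval. If it does not, then the minimal action is almost affine in $c$, and can be interpolated between two levels where it does. At each length scale we use the nearest such levels on either side of $\bar E$. They move monotonically with the scale, so the errors form a telescoping series.

\section{Main results}

We use the stationary formalism of \cite{GPT17}.

\begin{hypotheses}\label{hyp}
The hull $\Omega$ is a compact metric space with a minimal and uniquely ergodic continuous flow $(\tau_t)_{t\in\R}$. An \emph{interaction model} is a family $E_\omega(x,y)=L(\tau_x\omega,y-x)$, where $L:\Omega\times\R\to\R$ is continuous and
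\begin{enumerate}
\item[(H1)] $L(\omega,t)/|t|\to+\infty$ as $|t|\to\infty$, uniformly in $\omega$;
\item[(H2)] $E_\omega$ is Lipschitz on each strip $|y-x|\le R$, uniformly in $\omega$;
\item[(H3)] $E_\omega$ is \emph{weakly twist}: it is $C^2$, and $\partial_1\partial_2E_\omega<0$ almost everywhere on each horizontal line and on each vertical line.
\end{enumerate}
\end{hypotheses}

By minimality, $\bar E$ does not depend on $\omega$. It is at most $c_0:=\min_\omega L(\omega,0)$, and the model is \emph{non-degenerate} if $\bar E<c_0$.

\begin{definition}
A \emph{weak KAM solution on the hull} is a continuous function $U:\Omega\to\R$ such that
\[
\forall\,\omega\in\Omega,\qquad U(\omega)+\bar E=\min_{t\in\R}\{U(\tau_{-t}\omega)+L(\tau_{-t}\omega,t)\}.
\]
\end{definition}

For every $\omega$, the function $x\mapsto U(\tau_x\omega)$ is then a bounded weak KAM solution of $E_\omega$. Moreover $U$ attains the supremum in the formula $\bar E=\sup_{U\in C^0(\Omega)}\inf_{\omega,t}[L(\omega,t)+U(\omega)-U(\tau_t\omega)]$ of \cite{GPT17}.

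A \emph{two-frequency model} is one with $\Omega=\T^2$, $\tau_t\omega=\omega+t(1,\alpha)$, $\alpha$ irrational, and $L\in C^2(\T^2\times\R)$. If $q_n$ are the denominators of the convergents of $\alpha$, its irrationality exponent is
\[
\mu(\alpha)=1+\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}.
\]

\begin{theorem}\label{torus}
\
\begin{enumerate}
\item If $\mu(\alpha)<3$, every non-degenerate two-frequency model has a weak KAM solution on $\T^2$, and all its sublinear weak KAM solutions are bounded.
\item If $3<\mu(\alpha)<\infty$, then for every large $K$ there is $\lambda$ such that
\[
L(\omega,t)=\tfrac12(t-\lambda)^2+K(1-\cos2\pi\omega_1)+\tfrac1{10}\cos2\pi\omega_2
\]
is non-degenerate and no $E_\omega$ has a bounded weak KAM solution.
\end{enumerate}
\end{theorem}

We do not settle the case $\mu(\alpha)=3$. For Liouville numbers, and for almost every vector of three or more frequencies, the first item fails for linear reasons (appendix~\ref{examples}). Its proof also yields quasi-periodic correctors in continuous time.

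\begin{corollary}\label{HJ}
Let $\mu(\alpha)<3$. Let $H(t,\omega,p)$ be $C^2$ on $\T\times\T^2\times\R$ and uniformly superlinear in $p$, with $\partial_p^2H>0$. Assume the Hamiltonian flows of $H(t,\tau_x\omega,p)$ are complete, and let $\bar H$ be the effective Hamiltonian. If $\bar H(P)>\min\bar H$, there is $\chi\in C^0(\T\times\T^2)$ such that, for every $\omega$, the function $v(t,x)=\chi(t,\tau_x\omega)$ is a viscosity solution of
\[
\partial_tv+H(t,\tau_x\omega,P+\partial_xv)=\bar H(P).
\]
\end{corollary}

We turn to quasicrystals. Take a minimal uniquely ergodic subshift on a finite alphabet and give the letters distinct positive lengths. The hull is the space of the resulting tilings of $\R$, with the translation flow. The quasicrystal is \emph{Sturmian} if the subshift is, and \emph{substitutive} if the subshift is aperiodic and generated by a primitive substitution. A model is \emph{pattern equivariant} if there is $\varsigma$ such that $L(\omega,t)$ depends only on $t$ and on the part of $\omega$ within distance $\varsigma$ of the segment between $0$ and $t$. A pattern has \emph{bounded discrepancy} if it occurs $\nu|I|+O(1)$ times in any interval $I$, where $\nu$ is its frequency.

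\begin{theorem}\label{crystal}
\
\begin{enumerate}
\item On any Sturmian quasicrystal, every non-degenerate pattern equivariant model has a weak KAM solution on the hull, and all its sublinear weak KAM solutions are bounded.
\item On a substitutive quasicrystal, the same statement is true if and only if every pattern has bounded discrepancy.
\end{enumerate}
\end{theorem}

The first item has no arithmetic condition, whereas a Sturmian quasicrystal is linearly repetitive only when its slope has bounded partial quotients.

Our last result concerns uniqueness. The \emph{frequency module} $\mathfrak M$ \cite{Sc} is the group of numbers $\nu$ for which there is a continuous $\varphi:\Omega\to\T$ such that the lifts of $t\mapsto\varphi(\tau_t\omega)$ are $\nu t+o(t)$. It is $\Z$ in the $1$-periodic case and $\Z+\alpha\Z$ for two frequencies. A rotation number $\rho=\lim x_n/n\ne0$ is \emph{resonant} if $q/\rho\in\mathfrak M$ for some integer $q\ge1$.

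\begin{theorem}\label{unique}
Consider any model satisfying hypotheses~\ref{hyp}.
\begin{enumerate}
\item Suppose it is non-degenerate, and some $E_\omega$ has two sublinear weak KAM solutions whose difference is not constant. Then the configurations they calibrate have a common rotation number, which is resonant.
\item Let $\bar E_\lambda$ be the ground action of $E_\omega(x,y)-\lambda(y-x)$. If $\lambda\mapsto\bar E_\lambda$ is affine on an open interval, with slope $-\rho\neq0$, then $\rho$ is resonant.
\end{enumerate}
\end{theorem}

For periodic substrates, these are the uniqueness and differentiability theorems of Bangert \cite{Ba} and Mather \cite{Ma90}; see also \cite{Za}. The second item labels the plateaus of the devil's staircase. It is a variational counterpart of the gap labelling of Johnson and Moser \cite{JM} and of the mode-locking theorem of Bjerkl\"ov and J\"ager \cite{BJ}. Uniqueness can fail at a resonance. Appendix~\ref{examples} gives a $1$-periodic model with a bounded solution that is not $1$-periodic, a possibility left open in \cite{GPT24}.

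Section~\ref{prelim} reduces the existence problem to a bound on the Ma\~n\'e potential. Section~\ref{levels} compares minimizers of different levels, and section~\ref{scales} derives the central estimate, proposition~\ref{key}. We apply it to two-frequency models in section~\ref{twofreq} and to quasicrystals in section~\ref{words}. Theorem~\ref{unique} is proved in section~\ref{resonance}, and the second item of theorem~\ref{torus} in section~\ref{sharp}. Corollary~\ref{HJ} is proved in appendix~\ref{continuous}.

\section{Ma\~n\'e potentials and solutions on the hull}\label{prelim}

We show here that a solution on the hull exists as soon as the Ma\~n\'e potential is bounded in the appropriate direction. The \emph{a priori} estimates adapt those of \cite{GPT24} to an arbitrary level $c<c_0$.

The \emph{$c$-action} of $X=(x_0,\dots,x_n)$, $n\ge1$, and the \emph{Ma\~n\'e potential} are
\[
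A_c(X):=\sum_{k=0}^{n-1}\big(E_\omega(x_k,x_{k+1})-c\big),\qquad
S_c^\omega(x,y):=\inf_{n\ge1}\ \inf_{x_0=x,\ x_n=y}A_c(X).
\]
A configuration realizing this infimum is \emph{$c$-minimal}, and so is an infinite one whose finite segments all do. The pairs $(x_k,x_{k+1})$ are its \emph{steps}. We often omit $\omega$. Levels range in a compact interval $J\subset(-\infty,c_0)$, and constants may depend on $J$ but never on $\omega$.

We use two classical consequences of (H3) \cite{ALD}. The first is Aubry's crossing inequality
\begin{equation}\label{aubry}
E(x,y')+E(x',y)\le E(x,y)+E(x',y')\quad\text{if }(x-x')(y-y')\le0.
\end{equation}
The second is that two minimal configurations with the same first step agree as long as both are defined. Indeed, they satisfy $\partial_2E(x_{k-1},x_k)+\partial_1E(x_k,x_{k+1})=0$, and $\partial_1E(x,\cdot)$ is strictly decreasing.

\begin{lemma}\label{apriori}
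There are $0<r<R$ and $C$ such that, for $c\in J$ and $x<y<z$:
\begin{enumerate}
\item The infimum $S_c^\omega(x,y)$ is attained, and is continuous in $(c,\omega,x,y)$. A $c$-minimal configuration from $x$ to $y$ is strictly increasing. Its steps have length at most $R$, and at least $r$ if there are two or more.
\item $0\le S_c(x,y)+S_c(y,z)-S_c(x,z)\le C$.
\item As $y-x\to\infty$, the ratio $S^\omega_c(x,y)/(y-x)$ converges uniformly to a number $p(c)$. The function $p$ is concave and strictly decreasing on $(-\infty,c_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item 1.} If $(x_k-x_{k-1})(x_{k+1}-x_k)\le0$, then by \eqref{aubry} deleting $x_k$ lowers the action by at least $E(x_k,x_k)-c\ge c_0-c$. So only strictly increasing configurations compete in $S_c(x,y)$. The same deletions give
\begin{equation}\label{loop}
A_c(x_0,\dots,x_n)\ge n(c_0-c)\qquad\text{if }x_n=x_0.
\end{equation}
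By (H2), there is $\eta>0$ such that each step shorter than $\eta$ costs at least $\eta$. An increasing configuration from $x$ to $y$ has at most $(y-x)/\eta$ other steps, so its action is at least $\eta n-C(y-x)$. The infimum thus runs over a compact family, which gives existence and continuity.

A step of length $t\ge1$ can be replaced by $\lceil t\rceil$ steps of total cost $O(t)$, so (H1) gives $R$. Deleting an interior atom which is an endpoint of a step of length $t$ changes the action by at most $c-c_0+Ct$. This gives $r$.

\emph{Item 2.} Concatenate for the first inequality. For the second, insert $y$ in a minimal configuration from $x$ to $z$.

\emph{Item 3.} Cut $[x,y]$ along a grid of mesh $T$, apply item 2, and average over the position of the grid:
\[
\Big|S^\omega_c(x,y)-\frac1T\int_x^yS_c^{\tau_t\omega}(0,T)\,dt\Big|\le\frac CT(y-x)+C_T.
\]
Convergence follows from unique ergodicity, since $T$ is arbitrary. The function $c\mapsto S_c(x,y)$ is concave with slopes at most $-(y-x)/R$, which gives the last assertion.
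\end{proof}

Let $\check p$ be the corresponding function for the mirror model $E_\omega(-x,-y)$. It is the growth rate of $S_c(y,x)$ for $x<y$.

\begin{lemma}\label{ground}
We have $p+\check p>0$. A level $c<c_0$ equals $\bar E$ if and only if $\min\{p(c),\check p(c)\}=0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{loop} applied to a long round trip. If the minimum is positive, $S_c$ is bounded below on $\R^2$, so $\bar E\ge c$. If it is negative, there are $\eta>0$ and configurations with an arbitrarily large number $n$ of steps and $c$-action at most $-\eta n$, so $\bar E<c$. We conclude because $\min\{p,\check p\}$ is continuous and strictly decreasing.
\end{proof}

All our classes of models are stable under mirror image. For a non-degenerate model, \emph{we may and do assume that $p(\bar E)=0<\check p(\bar E)$}. In the language of \cite{GPT24}, the preferred ordering is the increasing one.

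\begin{definition}
A \emph{direct $c$-solution} is a function $u:\R\to\R$ such that $u(y)-u(x)\le E(x,y)-c$ for all $x,y$, and such that for each $y$ equality holds for some $x<y$. The \emph{cross-ratio} of a kernel $\Gamma$ across $[x,y]$ is
\[
\Delta[\Gamma](x,y):=\sup_{s,s'\le x,\ t,t'\ge y}\big\{\Gamma(s,t')+\Gamma(s',t)-\Gamma(s,t)-\Gamma(s',t')\big\}.
\]
\end{definition}

Exchanging $t$ and $t'$ shows that the cross-ratio also bounds the absolute value of this expression.

\begin{lemma}\label{solutions}
\
\begin{enumerate}
\item Direct $c$-solutions exist for every $\omega$ and are equi-Lipschitz. They are stable under locally uniform limits, with $\omega$ converging, and under pointwise infima of uniformly bounded families.
\item If $u,v$ are direct $c$-solutions and $x<y$, then
\begin{gather*}
|u(y)-u(x)-S_c(x,y)|\le C,\qquad |u(y)-v(y)|\le\max_{[x-R,x]}|u-v|,\\
\osc_{[y,\infty)}(u-v)\le\Delta[S_c](x,y).
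\end{gather*}
\item The sublinear weak KAM solutions of a non-degenerate model are exactly its direct $\bar E$-solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item 1.} Iterating the equality case from $y$ produces an infinite backward configuration. It is $c$-minimal, since $u(t)-u(s)\le S_c(s,t)$ for all $s,t$. So the predecessor $x$ of $y$ lies in $[y-R,y-r]$. The inequality $u(y')-u(y)\le E(x,y')-E(x,y)$ then gives the Lipschitz bound, and both stability properties follow by extracting convergent predecessors. The function $S_c(s,\cdot)-S_c(s,0)$ satisfies the defining inequality everywhere, and has such predecessors at all $y>s+R$. Any limit point as $s\to-\infty$ is a direct solution.

\emph{Item 2.} The backward configuration from $t>x$ meets $[x-R,x]$, so
\[
u(t)=\min_{s\in[x-R,x]}\{u(s)+S_c(s,t)\}.
\]
This gives the first two estimates. If $s$ is optimal for $u(t)$ and $s'$ for $v(t')$, then
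\[
(u-v)(t')-(u-v)(t)\le S_c(s,t')+S_c(s',t)-S_c(s,t)-S_c(s',t').
\]

\emph{Item 3.} Direct $\bar E$-solutions are sublinear because $p(\bar E)=0$. Conversely, a backward calibrated configuration of a weak KAM solution $u$ is $\bar E$-minimal. It is therefore strictly monotone, with steps bounded away from zero. If it were decreasing, $u$ would grow linearly along it, because $\check p(\bar E)>0$.
\end{proof}

The next statement is a nonlinear form of the Gottschalk-Hedlund theorem \cite{GH}.

\begin{proposition}\label{hull}
For a non-degenerate model, the following are equivalent:
\begin{enumerate}
\item $S^\omega_{\bar E}(x,y)$ is bounded over $\omega\in\Omega$ and $x<y$;
\item there is a weak KAM solution on the hull;
\item some $E_\omega$ has a bounded weak KAM solution.
\end{enumerate}
When they hold, every sublinear weak KAM solution is bounded.
\end{proposition}

\begin{proof}
Clearly (2) implies (3). By lemma~\ref{solutions} and minimality, (3) implies (1), and (1) implies the last assertion.

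Assume (1). The direct $\bar E$-solutions vanishing at $0$ are bounded by a common constant $B$. Let $u_\omega$ be the pointwise infimum of all direct $\bar E$-solutions of $E_\omega$ with $|u|\le B$. It is a direct solution, and $u_{\tau_t\omega}=u_\omega(\cdot+t)$. It remains to prove that $U(\omega):=u_\omega(0)$ is continuous.

By stability under limits, $U$ is lower semicontinuous, so its continuity points are residual. Choose $\omega_*$ such that $U$ is continuous at $\tau_x\omega_*$ for every rational $x$. Let $\epsilon>0$. By the Lipschitz bound, there is an open set $O\ni\omega_*$ such that $|u_\omega-u_{\omega_*}|\le\epsilon$ on $[-R,0]$ for $\omega\in O$.

Now let $\omega_k\to\omega$ be arbitrary, and assume after extraction that $u_{\omega_k}\to v$. Choose $s<0$ with $\tau_s\omega\in O$. Then $|v-u_\omega|\le2\epsilon$ on $[s-R,s]$. Both functions are direct solutions of $E_\omega$, so $|v(0)-u_\omega(0)|\le2\epsilon$ by lemma~\ref{solutions}. Hence $U(\omega_k)\to U(\omega)$.
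\end{proof}

\section{Minimal configurations of different levels}\label{levels}

The main result of this section is lemma~\ref{three}, which bounds a cross-ratio by the change of level needed to add or remove a few atoms.

Let $N_c(x,y)$ be the largest number of steps of a $c$-minimal configuration from $x$ to $y>x$. The function $c\mapsto S_c(x,y)$ is locally a minimum of finitely many affine functions, and its right derivative is $-N_c(x,y)$. So $N_c$ is nondecreasing and right-continuous in $c$.

An increasing configuration $X$ \emph{covers} $I=(s,t]$ if it starts in $(-\infty,s]$ and ends in $[t,\infty)$. We write $\#_IX$ for its number of atoms in $I$. Two steps are \emph{nested} if one of the corresponding closed intervals contains the other. By \eqref{aubry}, swapping the tails of two configurations at nested steps does not increase their total energy.

\begin{lemma}\label{count}
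Let $X$ be $c$-minimal and $Z$ be $b$-minimal, with $c\le b<c_0$. If both cover $I$, then $\#_IX\le\#_IZ+2$. In particular $|\#_{(s,t]}X-N_c(s,t)|\le2$.
\end{lemma}

\begin{proof}
For $x_i\in I$, define $k(i)$ by $z_{k(i)}<x_i\le z_{k(i)+1}$. Note that $i\ge1$. From $i$ to $i+1$ the quantity $i-k(i)$ increases by at most one, with equality only if step $i$ of $X$ lies in step $k(i)$ of $Z$.

Suppose $\#_IX\ge\#_IZ+3$. Then $i-k(i)$ increases by at least two across $I$. So there are two nested pairs $(i,k)$ and $(i',k')$, with $i<i'$ and $i'-i=k'-k+1$. Swap the tails at both pairs. This is legitimate also when $k=k'$, since the step $(x_i,z_{k+1})$ created by the first swap contains step $i'$ of $X$. We obtain
\begin{align*}
\tilde X&=(\dots,x_i,z_{k+1},\dots,z_{k'},x_{i'+1},\dots),\\
\tilde Z&=(\dots,z_k,x_{i+1},\dots,x_{i'},z_{k'+1},\dots).
\end{align*}
One atom has passed from $X$ to $Z$, so
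\[
A_c(\tilde X)+A_b(\tilde Z)\le A_c(X)+A_b(Z)+c-b.
\]
Hence $b=c$ and $\tilde X$ is $c$-minimal. It has the same first step and the same last atom as $X$, so $\tilde X=X$. This is absurd, as it has fewer atoms.
\end{proof}

\begin{lemma}\label{three}
There are $m_0$ and $C$ such that, for $b,c\in J$ and $x<y$,
\[
|N_b(x,y)-N_c(x,y)|\ge m_0\quad\Longrightarrow\quad\Delta[S_c](x,y)\le C|b-c|.
\]
\end{lemma}

\begin{proof}
Fix an integer $m_1\ge4$ with $(m_1-1)r>2R$, and put $m_0=5m_1+2$. Let $s,s'\le x$ and $t,t'\ge y$. Let $X$ and $X'$ be $c$-minimal, from $s$ to $t$ and from $s'$ to $t'$. Let $Z$ be $b$-minimal from $x$ to $y$, with $N_b(x,y)$ steps.

\emph{Step 1.} We find three crossings. With $\iota$ the sign of $b-c$, put
\[
D(\xi)=\iota\,\big(\#_{(x,\xi]}Z-\#_{(x,\xi]}X\big).
\]
This function has jumps $\pm1$, and $D(y)\ge5m_1$. Choose $x=\xi_0<\dots<\xi_5\le y$ with $D(\xi_i)=im_1$, and let $I_i=(\xi_{i-1},\xi_i]$. The counts of $Z$ and $X$ differ by at least two in $I_1$ and in $I_5$. By lemma~\ref{count}, so do those of $Z$ and $X'$ in $I_3$.

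When two counts differ by at least two, some step of the sparser configuration contains two consecutive atoms of the other. So $Z$ has a step nested with one of $X$, then with one of $X'$, then again with one of $X$. The inner steps lie in $I_1$, $I_3$ and $I_5$. The three pairs are disjoint, because $I_2$ and $I_4$ are longer than $2R$.

\emph{Step 2.} Swap the tails at the three pairs. This produces
\begin{itemize}
\item a configuration from $s$ to $t'$, following $X$, then $Z$, then $X'$;
\item a configuration from $s'$ to $t$, following $X'$, then $Z$, then $X$;
\item a configuration $\tilde Z$ from $x$ to $y$, following $Z$, then $X$, then $Z$.
\end{itemize}
Say that $\tilde Z$ has $m\in\Z$ fewer atoms than $Z$. The other two have together gained $m$ atoms, and the total energy has not increased. Since $A_b(\tilde Z)\ge A_b(Z)$,
\[
S_c(s,t')+S_c(s',t)\le S_c(s,t)+S_c(s',t')+(b-c)m.
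\]
Finally $\iota m=D(\zeta')-D(\zeta)$, where $\zeta\in I_1$ and $\zeta'\in I_5$ are interior to the first and third inner steps. Lemma~\ref{count} gives $D(\zeta)\ge-2$ and $D(\zeta')\le5m_1+2$. Thus $(b-c)m\le(5m_1+4)|b-c|$.
\end{proof}

A difference of counts reappears wherever the substrate nearly repeats, provided the levels are moved slightly apart. Say that $(t,t+\ell]$ is, for $\omega'$, a \emph{$\delta$-copy} of $(\omega,\ell)$ if
\[
\forall\,e\in J,\qquad|S_e^{\omega'}(t,t+\ell)-S_e^\omega(0,\ell)|\le\delta.
\]

\begin{lemma}\label{copies}
Let $a<b$, $[a-\delta,b+\delta]\subset J$, and $N_b^\omega(0,\ell)-N_a^\omega(0,\ell)\ge m$. If $(x,y]$ contains $k$ disjoint $\delta$-copies of $(\omega,\ell)$ for $\omega'$, then
\[
N^{\omega'}_{b+\delta}(x,y)-N^{\omega'}_{a-\delta}(x,y)\ge k(m-10)-2.
\]
Consequently, if $p$ is affine near $[a,b]$, then $N_b-N_a\le10$ on all intervals, for all $\omega$.
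\end{lemma}

\begin{proof}
Let primes refer to a copy. By concavity,
\[
\delta N'_{b+\delta}\ge S'_b-S'_{b+\delta}\ge S_b-S_{b+\delta}-2\delta\ge\delta(N_b-2).
\]
Similarly $N'_{a-\delta}\le N_a+2$. Take minimal configurations from $x$ to $y$ at the levels $b+\delta$ and $a-\delta$. By lemma~\ref{count}, the difference of their counts is at least $m-8$ on each copy, and at least $-2$ on each of the $k+1$ remaining pieces. This proves the inequality.

By minimality, $\delta$-copies occur with bounded gaps. So if $m\ge11$, the difference grows linearly in $y-x$. On the other hand, concavity gives
\begin{equation}\label{density}
N_e(x,y)/(y-x)\longrightarrow-p'(e)\qquad\text{whenever $p'(e)$ exists.}
\end{equation}
Taking $\delta$ small proves the consequence.
\end{proof}

\begin{lemma}\label{ends}
The function $p$ is not affine on any interval $(-\infty,c]$ or $[c,c_0)$.
\end{lemma}

\begin{proof}
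Steps of constant length $T$ give $p(b)\le(\max_\omega L(\omega,T)-b)/T$ for every $T>0$. So $p(b)=o(|b|)$ as $b\to-\infty$. As $p$ is strictly decreasing, this settles the first case.

Suppose $p$ is affine on $[c,c_0)$, and choose $\omega$ with $E(0,0)=c_0$. By lemma~\ref{copies}, $N_b(0,1)$ is bounded as $b\uparrow c_0$, hence eventually constant. A single configuration $(0,x_1,\dots,1)$ is then $b$-minimal for all $b$ close to $c_0$. Inserting an atom $t$ after $0$ changes its $c_0$-action by
\[
\psi(t)=E(0,t)+E(t,x_1)-E(0,x_1)-c_0.
\]
We have $\psi(0)=0$ and $\psi'(0)<\partial_2E(0,0)+\partial_1E(0,0)=0$, since $0$ minimizes $E(x,x)$. So $\psi(t)<0$ for some $t$, which contradicts $b$-minimality for $b$ close to $c_0$.
\end{proof}

\section{Summability over the scales}\label{scales}

We now replace $S_c$, at each scale, by a kernel with a small cross-ratio. The point is that all the errors are summable.

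\begin{definition}
Put $\delta_j=j^{-2}$. A nondecreasing sequence $T_j\to\infty$ is a \emph{scale sequence} if, for every $J$, there is an integer $h\ge1$ with the following property. For all large $j$, all $\omega,\omega'$ and all $\ell\le T_j$, every interval of length $T_{j+h}$ contains ten disjoint $\delta_j$-copies of $(\omega,\ell)$ for $\omega'$.
\end{definition}

\begin{proposition}\label{key}
Let $c<c_0$, let $(T_j)$ be a scale sequence, and let $k\ge0$ be an integer. There are levels $a_j\le c\le b_j$ in a compact subset of $(-\infty,c_0)$, weights $t_j\in[0,1]$, a constant $C$ and a summable sequence $(\epsilon_j)$ such that the kernels
\[
\Gamma_j:=t_jS_{b_j}+(1-t_j)S_{a_j}
\]
satisfy, for all large $j$ and all $\omega$:
\begin{enumerate}
\item $|\Gamma_j-S_c|\le C$ and $|\Gamma_{j+1}-\Gamma_j|\le\epsilon_j$ at $(x,y)$, if $0<y-x\le T_j$;
\item $\Delta[\Gamma_j](x,y)\le\epsilon_j$, if $y-x\ge T_{j-k}$.
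\end{enumerate}
\end{proposition}

\begin{proof}
For $a\le b$, let
\[
G_j(a,b):=\sup\{N_b^\omega(0,\ell)-N_a^\omega(0,\ell):\ \omega\in\Omega,\ 0<\ell\le T_j\}.
\]
If $G_j(a,b)$ is bounded in $j$, then $S_e=S_a-(e-a)N_a+O(1)$ uniformly for $e\in[a,b]$, and $p$ is affine on $[a,b]$. By lemma~\ref{ends}, there are thus $a_*<c<b_*<c_0$ such that $G_j(a_*,c)$ and $G_j(c,b_*)$ tend to infinity. Fix a compact neighborhood $J\subset(-\infty,c_0)$ of $[a_*,b_*]$, and an integer $m\ge\max\{21,m_0\}$. For large $j$, define
\[
a_j:=\inf\{a\le c:G_j(a,c)\le2m\},\qquad b_j:=\sup\{b\ge c:G_j(c,b)\le2m\}.
\]
The intervals $[a_j,b_j]\subset[a_*,b_*]$ are nested. Choose $t_j\in[0,1]$ such that
\begin{equation}\label{bary}
t_j(b_j-c)=(1-t_j)(c-a_j).
\end{equation}

\emph{Item 1.} Let $0<y-x\le T_j$. The function
\[
g(e)=S_e(x,y)+(e-c)N_c(x,y)
\]
is $2m$-Lipschitz on $[a_j,b_j]$, and $g(c)=S_c(x,y)$. By \eqref{bary}, $\Gamma_j(x,y)$ is the value at $c$ of the chord of $g$ over $[a_j,b_j]$. This gives the first bound. The value at $c$ of the chord over $[a,b]$ has derivative in $b$ equal to
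\[
\frac{c-a}{b-a}\Big(g'(b)-\frac{g(b)-g(a)}{b-a}\Big),
\]
which is at most $4m$ in absolute value. The same holds for the derivative in $a$. Hence
\begin{equation}\label{tele1}
|\Gamma_{j+1}(x,y)-\Gamma_j(x,y)|\le4m\,(b_j-b_{j+1}+a_{j+1}-a_j).
\end{equation}

\emph{Item 2.} Put $i=j-k-h$, $\delta=\delta_i$ and $b=b_i+\delta$. There are $\omega$ and $\ell\le T_i$ such that $N_b-N_c>2m$ on $(0,\ell]$. Let $e\in(c,b]$ be the least level with $N_e\ge N_c+m$ on this interval. Then
\[
G_i(c,e)\ge m\qquad\text{and}\qquad G_i(e-\delta,b)\ge m.
\]
Apply lemma~\ref{copies} with ten copies, noting that $10m-102\ge5m$. For every element of $\Omega$ and every $[x,y]$ of length at least $T_{j-k}$, we get
\begin{equation}\label{gains}
N_{e+\delta}-N_{c-\delta}\ge5m,\qquad N_{b+\delta}-N_{e-2\delta}\ge5m.
\end{equation}
By the second inequality, $N_{b_j}$ differs by at least $m_0$ from $N_{b+\delta}$ or from $N_{e-2\delta}$. Lemma~\ref{three} gives
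\[
\Delta[S_{b_j}](x,y)\le C\big((b_i-b_j)+(b-e)+\delta\big).
\]
By the first inequality in \eqref{gains}, $G_j(c-\delta,e+\delta)>4m$. So either $e+\delta\ge b_j$ or $c-\delta\le a_j$. In the former case, $b-e\le b_i-b_j+2\delta$. In the latter, \eqref{bary} gives $t_j(b_j-c)\le\delta$, and therefore $t_j(b-e)\le b_i-b_j+2\delta$. In both cases
\[
t_j\,\Delta[S_{b_j}](x,y)\le C(b_i-b_j+\delta_i).
\]
The symmetric argument on the left of $c$ applies to $(1-t_j)\Delta[S_{a_j}]$. Thus
\begin{equation}\label{tele2}
\Delta[\Gamma_j](x,y)\le C(b_i-b_j+a_j-a_i+\delta_i).
\end{equation}
Since $j-i$ is fixed and $(a_j)$, $(b_j)$ are monotone and bounded, the right-hand sides of \eqref{tele1} and \eqref{tele2} are summable.
\end{proof}

\section{Two-frequency models}\label{twofreq}

We combine proposition~\ref{key} with the semiconcavity of the Ma\~n\'e potential in the phase. The exponent $3$ comes from the following inequality. If $\psi$ is $1$-periodic and $\psi(\theta)-M\theta^2$ is concave, with $M>0$, then
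\begin{equation}\label{interp}
\mathrm{Lip}(\psi)\le2\sqrt{M\osc\psi}.
\end{equation}
To see it, take $\eta=-\psi'(\theta)/2M$ in $\psi(\theta+\eta)\le\psi(\theta)+\psi'(\theta)\eta+M\eta^2$ at a point of differentiability.

\begin{proof}[Proof of theorem~\ref{torus}, item 1]
Let $c=\bar E$, so that $p(c)=0$. We write $\theta$ for the point $(0,\theta)\in\T^2$, and $\|\cdot\|$ for the distance to $\Z$. Oscillations are taken over $\theta\in\T$.

\emph{Step 1. The scales.} Choose $\gamma\in(1,2)$ with $q_{n+1}\le q_n^\gamma$ for large $n$. Start from a large denominator $Q_1$, and let $Q_{j+1}$ be the largest denominator not exceeding $Q_j^\gamma$. Then
\[
Q_j<Q_{j+1}\le Q_j^\gamma<Q_{j+2}.
\]
Any $Q_j$ consecutive points of an orbit of the rotation by $\alpha$ are $2/Q_j$-dense in $\T$. By lemma~\ref{apriori}, $S_e^\omega(0,\ell)$ is an infimum of functions of $\omega$ whose first two derivatives are $O(1+\ell)$. So for $\ell\le Q_j$ and large $j$, a return within distance $2/Q_{j+2}$ of $\omega$ gives a $\delta_j$-copy. It follows that $(Q_j)$ is a scale sequence, with $h=4$.

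\emph{Step 2. Approximate cocycles.} Apply proposition~\ref{key} with $k=3$. For large $j$ and integers $n\ge0$, put
\[
f_j(\theta,n):=\Gamma^\theta_{j+3}(-Q_j,n)-\Gamma^\theta_{j+3}(-Q_j,0),\qquad e_j:=\epsilon_{j+3}.
\]
We have
\begin{align}
|f_j(\theta,n+m)-f_j(\theta,n)-f_j(\theta+n\alpha,m)|&\le e_j,\label{coc}\\
|f_{j+1}(\theta,n)-f_j(\theta,n)|&\le3e_j&&(0\le n\le Q_{j+1}),\label{next}\\
|f_j(\theta,n)-S_c^\theta(0,n)|&\le C&&(1\le n\le Q_{j+1}).\label{close}
\end{align}
Indeed, \eqref{coc} is a cross-ratio across $[n-Q_j,n]$. For \eqref{next}, first replace $\Gamma_{j+4}$ by $\Gamma_{j+3}$, which costs $2e_j$, and then $-Q_{j+1}$ by $-Q_j$, which costs $e_j$. Estimate \eqref{close} follows from item 2 of lemma~\ref{apriori}.

Let $B_j:=\max_{0\le n\le Q_j}\osc f_j(\cdot,n)$. For $0\le n\le Q_{j+1}$, the function $\theta\mapsto\Gamma^\theta_{j+3}(-Q_j,n)$ is semiconcave with constant $CQ_{j+1}$, being a convex combination of Ma\~n\'e potentials. It differs by $O(1)$ from $f_{j+1}(\theta-Q_j\alpha,Q_j)+f_{j+1}(\theta,n)$, so its oscillation is at most $2B_{j+1}+C$. By \eqref{interp},
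\begin{equation}\label{lip}
D_j:=\max_{0\le n\le Q_{j+1}}\mathrm{Lip}\,f_j(\cdot,n)\le C\sqrt{Q_{j+1}(1+B_{j+1})}.
\end{equation}

\emph{Step 3. The recursion.} Let $Q_j<n\le Q_{j+1}$. Write $n=n'+n''$, with $0\le n''<Q_j$ and $\|n'\alpha\|\le2/Q_j$. Given $\theta$ and $\theta'$, choose $0\le m<Q_j$ with $\|\theta+m\alpha-\theta'\|\le2/Q_j$. Expanding $f_j(\theta,m+n')$ in two ways by \eqref{coc}, we get
\[
|f_j(\theta+m\alpha,n')-f_j(\theta,n')|\le|f_j(\theta+n'\alpha,m)-f_j(\theta,m)|+2e_j.
\]
Hence $\osc f_j(\cdot,n')\le4D_j/Q_j+2e_j$. Another use of \eqref{coc} gives
\[
\osc f_j(\cdot,n)\le B_j+4D_j/Q_j+4e_j.
\]
With \eqref{next} and \eqref{lip}, we conclude that
\[
B_{j+1}\le B_j+10e_j+CQ_j^{\gamma/2-1}(1+B_{j+1}).
\]
Both $e_j$ and $Q_j^{\gamma/2-1}$ are summable, because $\gamma<2$. So $(B_j)$ is bounded.

By \eqref{close}, $\osc S_c^\theta(0,n)$ is bounded in $n$. The sequence $\int S_c^\theta(0,n)\,d\theta$ is additive up to a bounded error and is $o(n)$, so it is bounded too. By item 2 of lemma~\ref{apriori}, $S_c^\omega(x,y)$ is bounded over all $\omega$ and $x<y$. Proposition~\ref{hull} applies.
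\end{proof}

\section{Sturmian and substitutive quasicrystals}\label{words}

On a quasicrystal, proposition~\ref{key} turns the combinatorial structure into a linear recursion with summable errors. We first restate it in terms of words, which are always factors of the subshift, with $|w|$ the number of letters.

Let $c=\bar E$. Given an occurrence of a long word $w$, remove a fixed large number of tiles at each end, and let $[x,y]$ be the remaining segment. By pattern equivariance, $F(w):=S_c(x,y)$ depends only on $w$. By lemma~\ref{apriori},
\begin{equation}\label{quasi}
|F(vw)-F(v)-F(w)|\le C,\qquad F(w)=o(|w|).
\end{equation}
In view of proposition~\ref{hull}, our task is to bound $F$.

In the Sturmian case, let $T_n=q_n$ be the denominators of the slope. Then $q_{n+2}\ge2q_n$, and every word of length $q_n$ occurs in every word of length $3q_{n+1}$ \cite{MH}. In the substitutive case, let $T_n=\beta^n$, where $\beta$ is the Perron eigenvalue. Every word of length $\ell$ then occurs in every word of length $C\ell$ \cite{DHS}. So in both cases $(T_n)$ is a scale sequence, with exact copies.

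Fix $k$. Define $F_n$ like $F$, from the kernel $\Gamma_{n+n_0}$ instead of $S_c$, with $n_0$ large and with a sufficiently large parameter in proposition~\ref{key}. We obtain a summable sequence $(\epsilon_n)$ such that, for large $n$,
\begin{gather}
|F_n(w)-F(w)|\le C,\quad|F_{n+1}(w)-F_n(w)|\le\epsilon_n\quad\text{if }|w|\le T_{n+k},\label{w1}\\
|F_n(vmw)-F_n(vm)-F_n(mw)+F_n(m)|\le\epsilon_n\quad\text{if }|m|\ge T_{n-k}.\label{w2}
\end{gather}

\begin{proof}[Proof of theorem~\ref{crystal}, item 1]
Take $k=4$, and write $q_{n+1}=d_nq_n+q_{n-1}$. Let $\pi(i)$ be the prefix of length $i$ of the characteristic Sturmian sequence. We use the classical fact that $\pi(q_{n+1}+q_n-2)$ has period $q_n$ \cite[chapter 2]{Lo}. Put $\phi_n(i)=F_n(\pi(i))$.

\emph{Step 1.} We claim that there are numbers $\xi_n$ such that
\begin{equation}\label{linear}
\phi_n(i+bq_n)-\phi_n(i)=b\,\xi_n+O(\epsilon_n)
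\end{equation}
whenever $0\le b\le d_n$, $i\ge q_{n-4}$ and $i+bq_n\le q_{n+1}+q_n-2$. The implied constant is absolute.

In this range $\pi(i+bq_n)=\pi(q_n)^b\pi(i)$. By \eqref{w2}, the left side of \eqref{linear} is within $\epsilon_n$ of its value $g(b)$ at $i=q_{n-2}$. In particular
\[
|g(b+b')-g(b)-g(b')|\le\epsilon_n\qquad\text{if }b+b'\le d_n.
\]
Let $\xi_n=g(d_n)/d_n$ and $\tilde g(b)=g(b)-b\xi_n$, and let $M=\max|\tilde g|$. As $|\tilde g(b)+\tilde g(d_n-b)|\le\epsilon_n$, some $b\le d_n/2$ has $|\tilde g(b)|\ge M-\epsilon_n$. Then $M\ge|\tilde g(2b)|\ge2M-3\epsilon_n$. So $M\le3\epsilon_n$, which proves the claim.

\emph{Step 2.} We show that $\sum_nd_n|\xi_n|<\infty$. Take $i=q_{n-3}$, and go from $i$ to $i+q_{n+1}$ either directly or through $i+q_{n-1}$. By \eqref{linear} and \eqref{w1},
\[
\xi_{n+1}=d_n\xi_n+\xi_{n-1}+e_n,\qquad\textstyle\sum_n|e_n|<\infty.
\]
The numbers $W_n=q_n\xi_{n+1}-q_{n+1}\xi_n$ satisfy $W_n=-W_{n-1}+q_ne_n$. Since $q_{n+2}\ge2q_n$, the sequence $\eta_n=|W_n|/q_n$ is summable. By \eqref{quasi}, \eqref{w1} and \eqref{linear}, $\xi_n/q_n\to0$. Summing the differences $\xi_{l+1}/q_{l+1}-\xi_l/q_l=W_l/(q_lq_{l+1})$ over $l\ge n$, we get
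\[
d_n|\xi_n|\le q_{n+1}\frac{|\xi_n|}{q_n}\le\sum_{l\ge n}\eta_l\,\frac{q_{n+1}}{q_{l+1}},
\]
and the right side is summable in $n$.

\emph{Step 3.} Let $B_n$ be the maximum of $|\phi_n|$ on $[q_n-1,\,q_{n+1}+q_n-2]$. Every integer in this range is $i+bq_n$, with $0\le b\le d_n$ and $i\in[q_{n-1}-1,\,q_n+q_{n-1}-2]$. Therefore
\[
B_n\le B_{n-1}+\epsilon_{n-1}+d_n|\xi_n|+O(\epsilon_n).
\]
So $(B_n)$ is bounded, and $F$ is bounded on the prefixes $\pi(i)$. Every word $w$ satisfies $\pi(i)w=\pi(i+|w|)$ for arbitrarily large $i$. By \eqref{quasi}, $F$ is bounded.
\end{proof}

\begin{proof}[Proof of theorem~\ref{crystal}, item 2]
Necessity is proved in appendix~\ref{examples}. Assume that all patterns have bounded discrepancy. By \cite{DHS}, the subshift is conjugate to that of a primitive substitution $\sigma$ such that all the words $\sigma(a)$ begin with the same letter $a_0$. A conjugacy is a local recoding. We may therefore define $F$ and $F_n$ on the words of the new subshift, removing more tiles at the ends, and take $k$ large in terms of $\sigma$. The word $m_n=\sigma^{n-1}(a_0)$ is a prefix of every $\sigma^n(a)$.

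\emph{Step 1.} For a real function $\xi$ on the alphabet, let $(M\xi)(a)$ be the sum of $\xi$ over the letters of $\sigma(a)$. The functions of zero mean for the letter frequencies form the $M$-invariant complement of the Perron line. By assumption, such a function $\xi$ has bounded sums over all words. The Gottschalk-Hedlund theorem gives a continuous function $g$ on the one-sided subshift with $\xi(z_0)=g(z_1z_2\cdots)-g(z_0z_1\cdots)$. Thus $(M^n\xi)(a)=g(z')-g(z)$, where $z$ and $z'$ both begin with $m_n$. So $M^n\xi\to0$, and $M$ has spectral radius less than $1$ on this complement.

\emph{Step 2.} Put $\xi_n(a)=F_n(\sigma^n(a)m_n)-F_n(m_n)$. If $w$ begins with $m_n$, then \eqref{w2} gives
\begin{equation}\label{peel}
F_n(\sigma^n(a_1\cdots a_l)w)-F_n(w)=\xi_n(a_1)+\dots+\xi_n(a_l)+O(l\epsilon_n).
\end{equation}
Taking $w=m_{n+1}$ and using \eqref{w1}, we get $\xi_{n+1}=M\xi_n+O(\epsilon_n)$. By step 1, the zero-mean components of $\xi_n$ are absolutely summable. The Perron component is $o(\beta^n)$ by \eqref{quasi}, so it is $O(\sum_{l\ge n}\beta^{n-l}\epsilon_l)$. Hence $\sum_n\|\xi_n\|_\infty<\infty$.

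\emph{Step 3.} Let $\mathcal W_n$ be the set of words $\sigma^n(a)v$, where $ab$ is a two-letter word and $v$ is a prefix of $\sigma^n(b)$. Each element of $\mathcal W_{n+1}$ has the form $\sigma^n(a_1\cdots a_l)w$, with $l$ bounded and $w\in\mathcal W_n$. By \eqref{peel} and \eqref{w1},
\[
\max_{\mathcal W_{n+1}}|F_{n+1}|\le\max_{\mathcal W_n}|F_n|+C(\|\xi_n\|_\infty+\epsilon_n).
\]
So $F$ is bounded on $\mathcal W_n$, uniformly for large $n$. For any word $w$ and large $n$, there is $v\in\mathcal W_n$ with $vw\in\mathcal W_n$. By \eqref{quasi}, $F$ is bounded.
\end{proof}

\section{Uniqueness and resonances}\label{resonance}

We return to a general hull. We show that uniqueness can fail only inside an interval on which $p$ is affine. The solutions at the two ends of such an interval then produce a continuous map from $\Omega$ to the circle.

\begin{lemma}\label{one}
If $p$ is not affine on any neighborhood of $c$, each $E_\omega$ has exactly one direct $c$-solution vanishing at $0$. It depends continuously on $\omega$.
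\end{lemma}

\begin{proof}
For every small $\delta>0$, the difference $N_{c+\delta}(x,y)-N_{c-\delta}(x,y)$ tends to infinity with $y-x$, since otherwise $p$ would be affine on $[c-\delta,c+\delta]$. By lemma~\ref{three}, $\Delta[S_c](x,y)\le C\delta$ when $y-x$ is large. Item 2 of lemma~\ref{solutions} gives uniqueness, and continuity follows by compactness.
\end{proof}

\begin{proposition}\label{label}
If $p$ is affine on an open interval, with slope $-d$, then $qd\in\mathfrak M$ for some integer $q\ge1$.
\end{proposition}

\begin{proof}
By lemma~\ref{ends}, the maximal such interval has closure $[a,b]\subset(-\infty,c_0)$. Let $u_\omega$ and $v_\omega$ be the solutions given by lemma~\ref{one} at the levels $a$ and $b$, and put
\[
w_\omega=\frac{u_\omega-v_\omega}{b-a}.
\]
Then $w_\omega(t)=d\cdot t+o(t)$, and $w_{\tau_t\omega}=w_\omega(\cdot+t)-w_\omega(t)$. Let $\mathcal K_\omega$ be the set of atoms of the increasing bi-infinite configurations calibrated both by $u_\omega$ at level $a$ and by $v_\omega$ at level $b$. At each step of such a configuration, $w_\omega$ increases by exactly one. Therefore
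\[
Z(\omega):=w_\omega(\mathcal K_\omega)\bmod1
\]
is a compact subset of $\T$. The map $Z$ has a closed graph, and $Z(\tau_t\omega)=Z(\omega)-w_\omega(t)$.

\emph{Step 1. The sets $Z(\omega)$ are not empty.} Let $c\in(a,b)$. By lemma~\ref{copies}, $|N_e-N_c|\le10$ for $e\in(a,b)$. So an increasing $c$-minimal configuration $X$ from $x$ to $y$ satisfies
\[
A_a(X)=S_a(x,y)+O(1)=u_\omega(y)-u_\omega(x)+O(1),
\]
and similarly for $b$ and $v_\omega$. The nonnegative calibration defects of its steps thus have a bounded sum, whatever its length. We can then find arbitrarily long segments with arbitrarily small defect. Centering them and passing to a limit shows that some $Z(\omega)$ is not empty. By minimality, none is.

\emph{Step 2. They have measure zero.} This is a Sard argument, as in the study of the Mather quotient \cite{FFR}. Let $x_{-1},x_0,x_1$ be consecutive atoms of a doubly calibrated configuration. For every $y$, both $u_\omega(y)-u_\omega(x_0)$ and $v_\omega(y)-v_\omega(x_0)$ lie between
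\[
E(x_0,x_1)-E(y,x_1)\qquad\text{and}\qquad E(x_{-1},y)-E(x_{-1},x_0).
\]
These two $C^1$ functions of $y$ are tangent at $x_0$. So $w_\omega'=0$ at every point of $\mathcal K_\omega$, and $w_\omega(\mathcal K_\omega)$ is negligible.

\emph{Step 3.} By minimality and the closed graph property, each $Z(\omega')$ contains a translate of each $Z(\omega)$. A compact subset of $\T$ cannot strictly contain a translate of itself. So all these sets are translates of a single set $Z_0$. As $Z_0$ is closed, proper and non-empty, its stabilizer in $\T$ is finite, say of order $q$.

Write $Z(\omega)=Z_0-\varphi(\omega)$, with $\varphi(\omega)\in\R/q^{-1}\Z$. The map $\varphi$ has a closed graph, so $q\varphi:\Omega\to\T$ is continuous. Since $q\varphi(\tau_t\omega)=q\varphi(\omega)+qw_\omega(t)$, we obtain $qd\in\mathfrak M$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{unique}]
\emph{Item 1.} By lemmas~\ref{solutions} and~\ref{one}, $p$ is affine near $\bar E$, with some slope $-d<0$. The calibrated configurations are increasing and $\bar E$-minimal. By lemma~\ref{count} and \eqref{density}, they have rotation number $1/d$, which is resonant by proposition~\ref{label}.

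\emph{Item 2.} On the given interval $\bar E_\lambda<c_0$, since $\bar E_\lambda\le c_0$ everywhere. The tilted model has growth rates $p-\lambda$ and $\check p+\lambda$. By lemma~\ref{ground}, exactly one of the equalities $p(\bar E_\lambda)=\lambda$ and $\check p(\bar E_\lambda)=-\lambda$ holds at each $\lambda$. By connectedness, it is always the same one. So $p$ or $\check p$ is affine on an interval, with slope $-1/|\rho|$, and proposition~\ref{label} applies.
\end{proof}

\section{Sharpness of the arithmetic condition}\label{sharp}

We construct ground states that occupy the wells of the first cosine, except at the sites where the phase of the second falls in a window. The edges of the window create corners in the Ma\~n\'e potential, which is why analyticity does not help.

\begin{proof}[Proof of theorem~\ref{torus}, item 2]
Fix a rational number $h$ with $0<2h<\|\alpha\|$. Put $W(\theta)=\frac1{10}\cos2\pi\theta$ and
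\[
V_\theta(x)=K(1-\cos2\pi x)+W(\theta+\alpha x),\qquad E_\theta(x,y)=\tfrac12(y-x)^2+V_\theta(x).
\]
Here $c_0=-\frac1{10}$. We will find $c\in[-\frac65,-\frac45]$ such that $\osc_\theta S_c^\theta(0,n)$ is unbounded in $n$. This is enough. Indeed, for $\lambda=p(c)$, the model $E_\theta(x,y)-\lambda(y-x)$ has ground action $c$ by lemma~\ref{ground}. It has no bounded solution by proposition~\ref{hull}, and it differs by a constant from the model of the statement.

\emph{Step 1. Equilibria.} We use the anti-integrable limit \cite{AA}. A \emph{code} is a set $\Lambda\subset\Z$ of vacant sites, no two of them consecutive. Enumerate $\Z\setminus\Lambda$ increasingly as $(m_i)$, and consider
\[
V_\theta'(x_i)=x_{i+1}-2x_i+x_{i-1},\qquad|x_i-m_i|\le\tfrac18.
\]
For large $K$ we have $V_\theta''\ge K$ on these wells. Solving the left side for $x_i$ defines a contraction of ratio $O(1/K)$, which couples only neighboring atoms. So there is a unique solution $x(\Lambda,\theta)$. The displacements $x_i-m_i$ and their first two $\theta$-derivatives are $O(1/K)$. They change by $O((C/K)^{\ell/2})$ if $\Lambda$ is modified only at distance at least $\ell$ from $m_i$.

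If $m\pm1\notin\Lambda$, let $\Phi_m(\Lambda,\theta)$ be the $c$-action of $x(\Lambda\cup\{m\},\theta)$ minus that of $x(\Lambda\setminus\{m\},\theta)$. Summed site by site, this series converges exponentially. With zero displacements it would equal $1+c-W(\theta+m\alpha)$. Hence
\[
\Phi_m(\Lambda,\theta)=1+c-W(\theta+m\alpha)+\Psi(\Lambda-m,\theta+m\alpha),
\]
where $\Psi$ does not depend on $c$. The estimates on the displacements give a number $\kappa$, tending to $0$ as $K\to\infty$, such that $|\Psi|\le\kappa$, $|\partial_\theta\Psi|\le\kappa$, and
\begin{equation}\label{local}
|\Psi(\Lambda,\theta)-\Psi(\Lambda',\theta)|\le\kappa^\ell\quad\text{if $\Lambda,\Lambda'$ agree on }\{0<|k|<\ell\}.
\end{equation}
For \eqref{local}, compare the two series term by term within distance $\ell/2$ of the origin, and bound their tails separately.

Let $\Lambda_\theta=\{m:\|\theta+m\alpha\|<h\}$, which is a code, and define
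\[
c:=W(h)-1-\Psi(\Lambda_h,h).
\]
For large $K$ this level lies in $[-\frac65,-\frac45]$. The symmetry $(x,\theta)\mapsto(-x,-\theta)$ gives $\Psi(\Lambda_{-h},-h)=\Psi(\Lambda_h,h)$. So for $\theta'=\theta+m\alpha$ and $e=\pm h$,
\begin{equation}\label{flip}
\Phi_m(\Lambda,\theta)=W(h)-W(\theta')+\Psi(\Lambda-m,\theta')-\Psi(\Lambda_e,e).
\end{equation}

\emph{Step 2. Minimal configurations are coded.} By lemma~\ref{apriori} and compactness, there is an increasing bi-infinite $c$-minimal configuration for every $\theta$. Its steps are shorter than $\frac52$. Indeed, inserting the integer nearest to the midpoint of a step of length $t\ge\frac52$ changes the action by at most $\frac{13}{10}-\frac14(t^2-1)<0$. Moving a single atom to the nearest integer now shows that all atoms are within $O(K^{-1/2})$ of $\Z$. No well contains two atoms, since deleting one would save at least $\frac7{10}-O(K^{-1/2})$.

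The configuration is therefore $x(\Lambda,\theta)$ for some code $\Lambda$. By minimality and exponential decay, $\Phi_m(\Lambda,\theta)\le0$ for $m\in\Lambda$, and $\Phi_m(\Lambda,\theta)\ge0$ if $m,m\pm1\notin\Lambda$.

\emph{Step 3. Identification of the code.} Put $d_m=\dist(\theta+m\alpha,\{\pm h\})$. We show that $\Lambda=\Lambda_\theta$ if all $d_m$ are positive, which excludes only countably many $\theta$. Since $W'(h)\ne0$, $h$ is rational and $\mu(\alpha)<\infty$, there are $\eta,\nu>0$ such that, for all $\theta'$ and all $k\neq0$,
\[
|W(\theta')-W(h)|\ge2\eta\dist(\theta',\{\pm h\}),\qquad\dist(\pm h+k\alpha,\{\pm h\})\ge\eta|k|^{-\nu}.
\]
Take $K$ so large that $\kappa\le\eta$ and $3\kappa^\ell\le\eta^2\ell^{-\nu}$ for all $\ell\ge1$.

By \eqref{flip}, the phases of vacant sites lie within $O(\kappa)$ of $[-h,h]$. As $2h<\|\alpha\|$, for large $K$ no site of $\Lambda\cup\Lambda_\theta$ has a neighbor in $\Lambda$. Suppose that $m$ lies in the symmetric difference $\Lambda\triangle\Lambda_\theta$. Then $\Phi_m$ is defined, and $\Phi_m\cdot(W(h)-W(\theta'))\le0$. Let $e\in\{\pm h\}$ be nearest to $\theta'$. Let $\ell\in[1,\infty]$ be the least $|k|\geq1$ such that $\Lambda-m$ and $\Lambda_e$ differ at $k$. By \eqref{flip} and \eqref{local},
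\[
2\eta\,d_m\le\kappa\,d_m+\kappa^\ell.
\]
So $\ell$ is finite, and $d_m\le\frac13\eta\ell^{-\nu}$. For $|k|=\ell$, it follows that $\Lambda_\theta-m$ and $\Lambda_e$ agree at $k$, and that $d_{m+k}\ge2d_m$. Thus one of the sites $m\pm\ell$ lies in $\Lambda\triangle\Lambda_\theta$, and its distance $d$ is at least twice as large. This cannot be repeated forever, so $\Lambda=\Lambda_\theta$.

\emph{Step 4. Large oscillations.} Let $q<q'$ be consecutive denominators of $\alpha$, and let $n=\lfloor q'/10\rfloor$. The points $\pm h-m\alpha$, $0\le m\le n$, lie within $1/(10q)$ of two translates of $q^{-1}\Z$. So they avoid an interval $\Theta$ of length $1/(4q)$, on which $\Lambda:=\Lambda_\theta\cap[0,n]$ is constant.

Let $A(\theta)$ be the $c$-action of the part of $x(\Lambda,\theta)$ with sites in $[0,n]$. By step 3, exponential decay and continuity, $S_c^\theta(0,n)=A(\theta)+O(1)$ on $\Theta$. By step 1 and uniform equidistribution,
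\[
A''(\theta)=\sum_{m\in[0,n]\setminus\Lambda}W''(\theta+m\alpha)+O(n/K)=n\Big(\int_h^{1-h}W''+o(1)+O(1/K)\Big).
\]
The integral equals $-2W'(h)>0$. For large $K$ and $n$, the oscillation of $A$ on $\Theta$ is thus at least a positive constant times $q'/q^2$. This is unbounded when $\mu(\alpha)>3$.
\end{proof}

\begin{remark}
Steps 1 to 3 only require $\mu(\alpha)<\infty$. By Kesten's theorem \cite{Ke}, an interval has bounded discrepancy for the rotation only if its length lies in $\Z+\alpha\Z$, and $2h$ does not. So the ground states above are not at bounded distance from any arithmetic progression, and no hull function in the sense of \cite{ALD,SL} describes them. When $\mu(\alpha)<3$, a quasi-periodic weak KAM solution exists nevertheless.
\end{remark}

\appendix

\section{Elementary counterexamples}\label{examples}

\emph{The linear obstruction.} Let $g\in C^0(\Omega)$ have zero mean and be $C^1$ along the orbits. Put $G_\omega(x)=\int_0^xg(\tau_s\omega)\,ds$ and
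\[
E_\omega(x,y)=\tfrac12(y-x-1)^2+G_\omega(y)-G_\omega(x).
\]
The increments of $G_\omega$ are uniformly sublinear. So $\bar E=0<\frac12=c_0$, and $G_\omega$ is a sublinear weak KAM solution. By proposition~\ref{hull}, a bounded solution exists only if $G_\omega$ is bounded.

On a quasicrystal, place a smooth bump of integral one at each occurrence of a pattern, and subtract the frequency. This defines a function $g$ for which the model is pattern equivariant, and $G_\omega$ is the discrepancy of the pattern up to $O(1)$. This proves the necessity in theorem~\ref{crystal}.

On $\T^d$ with $d\ge3$, almost every frequency vector $\nu$ admits integer vectors $k_j$, with $|k_j|$ increasing, such that $|k_j|^2|k_j\cdot\nu|\le4^{-j}$ (Khintchine-Groshev theorem). The function $g=\sum_j2^{-j}|k_j|^{-2}\cos(2\pi k_j\cdot\omega)$ is $C^2$. Its primitive $G_\omega$ is unbounded, since otherwise it would be almost periodic with unbounded Fourier coefficients. On $\T^2$ with $\alpha$ Liouville, the same construction gives a $C^\infty$ example.

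\medskip
\emph{Non-uniqueness at a resonance.} Consider the $1$-periodic model
\[
E(x,y)=\tfrac12(y-x-2)^2+1-\cos2\pi x,
\]
for which $\bar E=0<c_0$. Since $E(2m-2,2m)=0$, the function $u(y)=\inf_{m\in\Z}S_0(2m,y)$ is a $2$-periodic weak KAM solution, and $u(0)=0$. A configuration of small action has its steps close to $2$, and all its atoms but the last close to $\Z$. If it starts in $2\Z$, it cannot end at $1$. So $u(1)>0$, and $u$ is bounded but not $1$-periodic. The solutions $u$ and $u(\cdot+1)$ do not differ by a constant.

\section{Continuous time}\label{continuous}

\begin{proof}[Proof of corollary~\ref{HJ}]
Let $\mathcal L$ be the Legendre transform of $H$, and put
\[
E_\omega(x,y)=\min_{\gamma(0)=x,\ \gamma(1)=y}\int_0^1\big(\mathcal L(t,\tau_{\gamma}\omega,\dot\gamma)-P\dot\gamma\big)\,dt.
\]
Its ground action is $-\bar H(P)$. As $c_0$ does not depend on $P$, we have $-\min\bar H\le c_0$, so the model is non-degenerate.

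By Tonelli theory \cite{Ma91}, minimizers exist and solve the Euler-Lagrange equation. By completeness and compactness, their speed is bounded on $|y-x|\le R$, uniformly in $\omega$. So (H1) and (H2) hold, and $S_e^\omega(0,\ell)$ is an infimum of functions of $\omega$ whose first two derivatives are $O(1+\ell)$, as required in section~\ref{twofreq}.

The function $E_\omega$ need not be $C^2$. However, the proof of the first item of theorem~\ref{torus} uses (H3) in only three ways, and each remains valid.
\begin{itemize}
\item Inequality \eqref{aubry} holds because the two minimizing curves meet, so that their tails can be swapped.
\item Two minimal configurations with the same first step agree, because a minimizing curve has no corner.
\item In lemma~\ref{ends}, the loop realizing $E(0,0)=c_0$ is a periodic extremal. Following it by a minimizer from $0$ to $x_1\neq0$ creates a corner. So $\psi(t)<0$ for some $t$.
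\end{itemize}
We thus obtain a weak KAM solution $U$ on $\T^2$. For $t\ge0$, set
\[
\chi(t,\omega)=t\bar H(P)+\min_{\gamma(t)=0}\Big\{U(\tau_{\gamma(0)}\omega)+\int_0^t\big(\mathcal L(s,\tau_\gamma\omega,\dot\gamma)-P\dot\gamma\big)\,ds\Big\}.
\]
This function is continuous and $\chi(1,\cdot)=U$, so it is $1$-periodic in $t$ by the semigroup property. By the Lax-Oleinik formula, $\chi(t,\tau_x\omega)$ is a viscosity solution.
\end{proof}

\end{document}
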